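\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}

\title{On integers that are not of the form $m/s(m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $s(m)$ be the sum of the digits of $m$ in base $b$. We prove that Conway's inconsummate numbers, the integers that are not of the form $m/s(m)$, have a positive natural density in every base. It equals $1/e$ for $b=2$ and $(6e^{-1}+2e^{-3}+e^{-9})/9$ for $b=10$.
\end{abstract}

\section{Introduction}

Fix an integer $b\ge 2$ and let $s(m)$ be the sum of the digits of $m$ in base $b$. Put
\[
r(n):=|\{m\ge 1 : m/s(m)=n\}|.
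\]
A positive integer $n$ with $r(n)=0$ is called \emph{inconsummate}. These numbers go back to J.~H.~Conway, see \cite[A003635]{OEIS}. In base $10$ the first ones are $62, 63, 65, 75, 84, 95$. In base $2$ they are $13, 19, 25, 26, 35,\dots$, and B.~Kell observed that they are the integers which are not arithmetic means of distinct powers of $2$ \cite[A058898]{OEIS}. Our subject is the counting function
\[
I(N):=|\{n\le N : r(n)=0\}|.
\]
Since $r(bn)=r(n)$, a single example gives $I(N)\gg\log N$. To our knowledge it has not been decided in any base whether $I(N)\gg N$. We obtain an asymptotic formula.

\begin{theorem}\label{density}
For every base $b\ge 2$,
\[
\lim_{N\to\infty}\frac{I(N)}{N}=\frac1{b-1}\sum_{g\mid b-1}\varphi\Big(\frac{b-1}{g}\Big)e^{-g}.
\]
\end{theorem}

In base $10$ the limit is $0.2563\ldots$ Theorem \ref{density} follows from a Poisson law for $r(n)$, which holds jointly at consecutive integers.

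\begin{theorem}\label{poisson}
Fix integers $a$, $H\ge1$ and $j_0,\dots,j_{H-1}\ge0$, and put $g_h:=\gcd(a+h-1,\,b-1)$. Among the integers $n\le N$ with $n\equiv a\pmod{b-1}$, the proportion of those with $r(n+h)=j_h$ for all $0\le h<H$ tends to
\[
\prod_{h=0}^{H-1}e^{-g_h}\,\frac{g_h^{\,j_h}}{j_h!}.
\]
\end{theorem}

The role of the residue classes modulo $b-1$ is explained by the following lemma.

\begin{lemma}\label{reduction}
We have $r(n)=|\{k\ge1 : s(kn)=k\}|$. Every such $k$ is divisible by $(b-1)/g$, where $g=\gcd(n-1,b-1)$.
\end{lemma}

\begin{proof}
The map $k\mapsto kn$ takes the solutions of $s(kn)=k$ bijectively to the solutions of $m/s(m)=n$. Since $s(kn)\equiv kn\pmod{b-1}$, each solution satisfies $k(n-1)\equiv0\pmod{b-1}$.
\end{proof}

The integers $m$ divisible by $s(m)$ are known as Niven numbers. Their counting function was found asymptotically by J.-M.~De Koninck, N.~Doyon and I.~K\'atai \cite{DDK} and by C.~Mauduit, C.~Pomerance and A.~S\'ark\"ozy \cite{MPS}. Their formula corresponds to the mean value $(b-1)^{-1}\sum_{j=1}^{b-1}\gcd(j,b-1)$ for $r(n)$. This is never less than $1$, so counting representations does not show that any integer is missed.

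We therefore prove that the events $s(kn)=k$ for different $k$ are asymptotically independent once $n \bmod (b-1)$ is fixed. This requires a local limit theorem for the vector $(s(k_1n),\dots,s(k_dn))$. For $b=2$ and fixed multipliers, a central limit theorem is due to W.~M.~Schmidt \cite{Schmidt} and a local one to J.~Schmid \cite{Schmid}. C.~Dartyge and G.~Tenenbaum \cite{DT} estimated the associated exponential sums for slowly growing multipliers. Here the $k_i$ are of the same order as the number of digits of $n$, and Theorem \ref{local} gives the local limit theorem in this range.

Near the origin we treat the characteristic function by the classical method of blocks, as in the central limit theorem for sums $\sum f(2^ux)$ of M.~Kac \cite{Kac}. Away from the origin we take repeated differences in $n$, chosen so as to remove all multipliers but one. L.~Spiegelhofer \cite{Spi} used repeated differences in a similar spirit to remove blocks of digits.

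Theorem \ref{poisson} also shows that inconsummate numbers have both long runs and long gaps.

\begin{prop}
For every $H$, the integers $n$ such that $n,\dots,n+H-1$ are all inconsummate have positive density. So do the integers $n$ such that none of these is inconsummate.
\end{prop}

\begin{proof}
Take all $j_h=0$ in Theorem \ref{poisson} for the first statement, and sum over all $j_h\ge1$ for the second. The proportions in the class of $a$ are $\prod_h e^{-g_h}$ and $\prod_h(1-e^{-g_h})$.
\end{proof}

\section{Lemmas}

Throughout, $N$ is large and
\[
L:=\lfloor\log_bN\rfloor,\qquad \ell:=\lfloor(\log L)^2\rfloor,\qquad \mu:=\frac{b-1}{2},\qquad \sigma^2:=\frac{b^2-1}{12},
\]
\[
\K:=\{k\in\mathbb Z : |k-\mu L|\le \ell\sqrt L\},\qquad
\gamma(v):=\frac{1}{\sqrt{2\pi\sigma^2L}}\exp\Big(-\frac{(v-\mu L)^2}{2\sigma^2L}\Big).
\]
Constants may depend on $b$ and on the fixed integers $d$, $h$, $H$. A quantity is \emph{negligible} if it is $O_A(L^{-A})$ for every $A$. For instance, $b^{-\ell}$ is negligible. The digit in position $j\ge0$ of an integer is the coefficient of $b^j$ in its expansion. We write $e(x)=e^{2\pi ix}$ and $\psi(x)=\{x\}-\frac12$.

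Comparison with an integral shows that, for fixed $q$ and $a$,
\begin{equation}\label{riemann}
\sum_{\substack{k\in\K\\ k\equiv a\ (\mathrm{mod}\ q)}}\gamma(k)=\frac1q+o(1).
\end{equation}

\begin{lemma}[Hoeffding's inequality]\label{hoeffding}
If $X$ is a sum of $M$ independent random variables with values in $[0,B]$, then for $t>0$ the probability that $|X-\EE X|\ge t$ is at most $2\exp(-2t^2/(MB^2))$.
\end{lemma}

\begin{proof}
See \cite[Theorem 2]{Hoe}.
\end{proof}

\begin{lemma}[Method of moments]\label{moments}
Write $(x)_d=x(x-1)\cdots(x-d+1)$. Suppose that a sequence of random vectors $(X_0,\dots,X_{H-1})$ with non-negative integer coordinates satisfies
\[
\EE\prod_h(X_h)_{d_h}\longrightarrow\prod_h g_h^{\,d_h}
\]
for all fixed $d_0,\dots,d_{H-1}\ge0$. Then it converges in distribution to a vector of independent Poisson variables with means $g_0,\dots,g_{H-1}$.
\end{lemma}

\begin{proof}
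See \cite[Theorem 6.10]{JLR}.
\end{proof}

\begin{lemma}[Franel's formula]\label{franel}
For positive integers $u$ and $v$,
\[
\int_0^1\psi(ux)\psi(vx)\,dx=\frac{\gcd(u,v)^2}{12uv}.
\]
\end{lemma}

\begin{proof}
Apply Parseval's identity to the expansion $\psi(x)=-\sum_{j\ge1}\sin(2\pi jx)/(\pi j)$.
\end{proof}

\begin{lemma}\label{equi}
Let $\alpha>0$, let $1\le q\le N$, and let $J$ be an arc of $\mathbb R/\mathbb Z$. Among the integers $n\le N$ in a given class modulo $q$, the proportion of those with $\alpha n\in J$ is
\[
|J|+O\Big(\alpha q+\frac1{\alpha N}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\alpha q\le1\le\alpha N$. The numbers $\alpha n$ are the terms in $(0,\alpha N]$ of a progression with difference $\alpha q$. Each complete unit interval contains $|J|/(\alpha q)+O(1)$ terms that fall in $J$, and the last incomplete one contains $O(1/(\alpha q))$. The total is $|J|N/q+O(\alpha N+1/(\alpha q))$. Now divide by the number of terms, which is $N/q+O(1)$.
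\end{proof}

\begin{lemma}\label{tail}
Only $o(N)$ integers $n\le N$ satisfy $s(kn)=k$ for some positive $k\notin\K$.
\end{lemma}

\begin{proof}
Put $m=kn$. The inequality $k=s(m)\le(b-1)(1+\log_b(kN))$ gives $k\le bL$. Hence $m<b^M$, where $M=L+\lceil\log_bL\rceil+2$. If $k\notin\K$, then $|s(m)-\mu M|\ge\frac12\ell\sqrt L$. By Lemma \ref{hoeffding}, such $m$ form a negligible proportion of the integers below $b^M\ll LN$. Finally, $m$ determines $n=m/s(m)$.
\end{proof}

In the next three lemmas $d\ge1$ is fixed and $k_1,\dots,k_d$ are distinct elements of $\K$. In particular
\begin{equation}\label{gcd}
k_i\sim\mu L,\qquad \gcd(k_i,k_j)\le|k_i-k_j|\le L^{2/3}\quad(i\ne j).
\end{equation}
Put $Q:=(b-1)b^\ell$, and let $\A$ be the set of all $n\le N$ in one residue class modulo $Q$. The symbols $\PP$ and $\EE$ refer to a uniformly chosen $n\in\A$. All estimates are uniform in $\A$ and in the $k_i$.

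It is convenient to divide the digit sum by $b-1$. By Legendre's formula, for integers $x\ge0$,
\begin{equation}\label{legendre}
S(x):=\frac{s(x)}{b-1}=\frac{x}{b-1}-\sum_{j\ge1}\Big\lfloor\frac{x}{b^j}\Big\rfloor=\sum_{j\ge1}\Big\{\frac{x}{b^j}\Big\}.
\end{equation}
For $\theta\in\mathbb R^d$ with Euclidean norm $|\theta|$, set
\[
F(n):=\sum_{i=1}^d\theta_iS(k_in),\qquad \Phi(\theta):=\EE\,e(F(n)),\qquad
\rho^2:=\frac{\sigma^2}{(b-1)^2}=\frac{b+1}{12(b-1)}.
\]

\begin{lemma}\label{major}
For $|\theta|\le\ell^2/\sqrt L$ we have
\[
\Phi(\theta)=e\Big(\frac L2\sum_i\theta_i\Big)\exp\big(-2\pi^2\rho^2L|\theta|^2\big)+O(L^{-1/9}).
\]
\end{lemma}

\begin{proof}
We first pass from $n$ to a real variable. Fix the digits in positions $2\ell,\dots,L-\ell-1$. The integers up to $N$ with these digits fill $N/b^{L-\ell}+O(1)$ intervals of length $b^{2\ell}$, and each interval contains $b^{2\ell}/Q+O(1)$ elements of $\A$. So this string of digits of $n$ is uniformly distributed, up to a relative error $O(b^{-\ell})$. We can therefore couple $n$ with a uniform variable $x\in[0,1)$ so that
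\[
\big|\{n/b^{L-\ell}\}-x\big|\le b^{-(L-3\ell)}
\]
outside an event of negligible probability.

Put $U=L-4\ell$. For $0\le u<U$ the numbers $k_in/b^{L-\ell-u}$ and $k_ib^ux$ then differ modulo $1$ by at most $k_ib^{-\ell}$. Each $k_ib^ux$ is uniform modulo $1$, so the probability that one of them lies this close to an integer is negligible. The terms of the last sum in \eqref{legendre} with $j\le3\ell$ or $j>L-\ell$ contribute $O(\ell)$ to $S(k_in)$. Thus, outside an event of negligible probability,
\begin{equation}\label{real}
S(k_in)=\frac L2+\sum_{0\le u<U}\psi(k_ib^ux)+O(\ell)\qquad(1\le i\le d).
\end{equation}

Next we split the sum into independent blocks. Let $R=\lfloor L^{1/4}\rfloor$ and $T=\lfloor U/(R+\ell)\rfloor$. In \eqref{real} keep only the indices $u=t(R+\ell)+v$ with $0\le t<T$ and $0\le v<R$. We have omitted $O(\ell L^{3/4})$ terms. By Lemma \ref{franel} the terms with indices $u$ and $u'$ have covariance $b^{-|u-u'|}/12$, so the omitted sum has mean square $O(\ell L^{3/4})$. The omission and the error in \eqref{real} change $\Phi(\theta)$ by $O(|\theta|\ell^{1/2}L^{3/8})=O(L^{-1/9})$.

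Let $x_t\in[0,1)$ have the same first $R+\ell$ digits as $\{b^{t(R+\ell)}x\}$, followed by new independent uniform digits. The $x_t$ are independent and uniform. For $v<R$, the numbers $k_ib^{t(R+\ell)+v}x$ and $k_ib^vx_t$ differ modulo $1$ by at most $k_ib^{-\ell}$. As before, replacing one by the other has a negligible effect. Hence
\begin{equation}\label{blocks}
\Phi(\theta)=e\Big(\frac L2\sum_i\theta_i\Big)\Big(\int_0^1e(X(x))\,dx\Big)^T+O(L^{-1/9}),
\qquad X(x):=\sum_{i=1}^d\theta_i\sum_{0\le v<R}\psi(k_ib^vx).
\end{equation}

It remains to find the variance of $X$. For coprime positive integers $u,v$ put $\operatorname{ht}(u/v)=uv$. Then $\operatorname{ht}(yy')\le\operatorname{ht}(y)\operatorname{ht}(y')$ and $\operatorname{ht}(y)\ge\max(y,1/y)$. For $i\ne j$, \eqref{gcd} gives $\operatorname{ht}(k_i/k_j)\gg L^{2/3}$, and so
\[
\sum_{w\in\mathbb Z}\frac1{\operatorname{ht}(b^wk_i/k_j)}\ll\sum_{w\in\mathbb Z}\min\big(b^{|w|}L^{-2/3},\,b^{-|w|}\big)\ll L^{-1/3}.
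\]
Lemma \ref{franel} now yields
\[
\int_0^1X(x)^2\,dx=\frac{|\theta|^2}{12}\sum_{0\le v,v'<R}b^{-|v-v'|}+O\big(|\theta|^2RL^{-1/3}\big)
=\rho^2R|\theta|^2\big(1+O(L^{-1/4})\big).
\]
Also $X$ has mean zero, $X\ll R|\theta|\le\ell^2L^{-1/4}$, and $TR=L(1+O(\ell L^{-1/4}))$. By Taylor's formula, the $T$-th power in \eqref{blocks} equals
\[
\exp\Big(-2\pi^2\rho^2L|\theta|^2\big(1+O(\ell^2L^{-1/4})\big)\Big)=\exp\big(-2\pi^2\rho^2L|\theta|^2\big)+O(\ell^2L^{-1/4}). \qedhere
\]
\end{proof}

For larger $\theta$ we need to separate one multiplier from the others. For a function $f$ of $\varepsilon=(\varepsilon_0,\dots,\varepsilon_d)\in\{0,1\}^{d+1}$ put
\[
\Delta f:=\sum_{\varepsilon}(-1)^{d+1-\varepsilon_0-\dots-\varepsilon_d}f(\varepsilon).
\]
The \emph{increment of $f$ in $\varepsilon_u$} is the change in $f$ when $\varepsilon_u$ passes from $0$ to $1$. If for some $u$ it does not depend on the other coordinates, then $\Delta f=0$, because $d\ge1$. In particular $\Delta$ annihilates affine functions.

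\begin{lemma}\label{cube}
There are a positive integer $C$ and a constant $c_1>0$ with the following property. Let $V$ be an integer with $5\ell\le V\le L/2$. Then there exist a vector $z=(z_0,\dots,z_d)$ of multiples of $(b-1)b^{V-2\ell}$ lying in $[0,2b^{V+C}]$, and a union $G$ of residue classes modulo $b^{V+C}$, such that:
\begin{enumerate}
\item[(i)] in every class modulo $(b-1)b^{V-4\ell}$, a proportion at least $c_1$ of the integers $n\le N$ lie in $G$;
\item[(ii)] for positive $n\in G$,
\[
\Delta\, S\big(k_i(n+\varepsilon\cdot z)\big)=\begin{cases}-1,& i=1,\\ 0,& 2\le i\le d.\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\beta=\frac1{2bd},\qquad \xi=1-\frac1b-\Big(d-\frac12\Big)\beta,
\]
so that $\xi\ge\frac14+\frac\beta2$. Choose $C$ with $d\,2^{d+1}b^{-C}\le\beta/(4b)$.

For $2\le i\le d$, the reduced denominator of $b^{C-1}k_1/k_i$ is $\gg L^{1/3}$ by \eqref{gcd}. So there is an integer $0\le p_i<k_i$ with
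\[
p_ib^{C-1}k_1/k_i\equiv\beta/b+o(1)\pmod1.
\]
Write $\lceil y\rceil_M$ for the least multiple of $M$ that is at least $y$. With $M_1=(b-1)b^{V-\ell}$ and $M_2=(b-1)b^{V-2\ell}$, define
\[
z_0=\Big\lceil\frac{b^{V-1}}{k_1}\Big\rceil_{M_2},\qquad
z_1=\Big\lceil\frac{\beta b^V}{k_1}\Big\rceil_{M_1},\qquad
z_i=\Big\lceil\frac{p_ib^{V+C}}{k_i}\Big\rceil_{M_2}\quad(2\le i\le d).
\]
These numbers have the required size and divisibility. Moreover
\begin{equation}\label{sparse}
k_1z_0=b^{V-1}+y_1,\qquad k_iz_i=p_ib^{V+C}+y_i\quad(2\le i\le d),
\end{equation}
with integers $0\le y_i\ll Lb^{V-2\ell}$. By the choice of $p_i$ we can also write
\begin{equation}\label{top}
k_1z_u=b^V(bA_u+\beta_u)\qquad(0\le u\le d),
\end{equation}
where the $A_u$ are integers, $A_0=0$, $\beta_0=1/b+o(1)$, and $\beta_u=\beta+o(1)$ for $u\ge1$.

Set $x_{i,\varepsilon}=k_i(n+\varepsilon\cdot z)$. Let $G$ consist of the $n$ satisfying the following conditions:
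\begin{enumerate}
\item[(a)] $\big|\,b\{k_1n/b^{V+1}\}-\xi\,\big|\le\beta/4$;
\item[(b)] $\lfloor(x_{i,\varepsilon}+y_i)/b^{V-\ell}\rfloor=\lfloor x_{i,\varepsilon}/b^{V-\ell}\rfloor$ for all $i\ge1$ and all $\varepsilon$;
\item[(c)] $\lfloor(x_{i,\varepsilon}+k_iz_0)/b^{V+C}\rfloor=\lfloor x_{i,\varepsilon}/b^{V+C}\rfloor$ for all $i\ge2$ and all $\varepsilon$.
\end{enumerate}
They depend only on $n\bmod b^{V+C}$.

To prove (i), apply Lemma \ref{equi} with $q=(b-1)b^{V-4\ell}$ and $\alpha=k_i/b^j$, where $j$ is $V+1$, $V-\ell$ or $V+C$. The error term is negligible in each case. Condition (a) holds for a proportion $\beta/(2b)+o(1)$. Condition (b) fails for a proportion $o(1)$, since $y_i/b^{V-\ell}\ll Lb^{-\ell}$. As $k_iz_0=(1+o(1))b^{V-1}\le b^V$, condition (c) fails for a proportion at most $d\,2^{d+1}b^{-C}+o(1)$. So (i) holds with $c_1=\beta/(5b)$.

Now let $n\in G$ and $f_{i,j}(\varepsilon)=\lfloor x_{i,\varepsilon}/b^j\rfloor$. By \eqref{legendre},
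\[
\Delta\, S(x_{i,\varepsilon})=-\sum_{j\ge1}\Delta f_{i,j}.
\]
We have $\Delta f_{i,j}=0$ in each of the following cases.
\begin{itemize}
\item If $j\le V-\ell$, then $b^j\mid z_1$, and the increment in $\varepsilon_1$ is $k_iz_1/b^j$.
\item If $i\ge2$ and $V-\ell<j\le V+C$, the increment in $\varepsilon_i$ is $p_ib^{V+C-j}$, by \eqref{sparse} and (b).
\item If $i\ge2$ and $j>V+C$, the increment in $\varepsilon_0$ is $0$, by (c).
\item If $i=1$ and $V-\ell<j<V$, the increment in $\varepsilon_0$ is $b^{V-1-j}$, by \eqref{sparse} and (b).
\end{itemize}
This leaves $i=1$ and $j\ge V$. By (a), $k_1n=b^V(bA+\xi')$ with an integer $A$ and $|\xi'-\xi|\le\beta/4$. Together with \eqref{top} this gives
\[
\frac{x_{1,\varepsilon}}{b^V}=b\Big(A+\sum_{u=1}^d\varepsilon_uA_u\Big)+w(\varepsilon),\qquad
w(\varepsilon):=\xi'+\sum_{u=0}^d\varepsilon_u\beta_u.
\]
The number $w(1,\dots,1)$ is within $\beta/4+o(1)$ of $1+\beta/2$, so it lies in $(1,2)$. For every other $\varepsilon$ we have $0<w(\varepsilon)\le1-\beta/4+o(1)<1$. Thus $f_{1,V}$ is an affine function plus the indicator of $(1,\dots,1)$, and $\Delta f_{1,V}=1$. Since $0<w(\varepsilon)<b$, the function $f_{1,V+1}$ does not depend on $\varepsilon_0$. Hence neither does $f_{1,j}$ for any $j>V$, and $\Delta f_{1,j}=0$ for these $j$. This proves (ii).
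\end{proof}

\begin{lemma}\label{minor}
There is a constant $c_2>0$ such that, for $\theta\in[-\frac12,\frac12]^d$ and every $A$,
\[
|\Phi(\theta)|\le\exp\big(-c_2|\theta|^2L/\ell\big)+O_A(L^{-A}).
\]
\end{lemma}

\begin{proof}
Renumber the $k_i$ so that $|\theta_1|\ge|\theta|/\sqrt d$. Let $T=\lfloor L/(10\ell)\rfloor$. For $1\le t\le T$ apply Lemma \ref{cube} with $V=V_t:=5\ell t$, obtaining a vector $z^{(t)}$ and a set $G_t$.

Choose any $\varepsilon^{(1)},\dots,\varepsilon^{(T)}\in\{0,1\}^{d+1}$ and put $Z_t=\varepsilon^{(t)}\cdot z^{(t)}$. The sum of the $Z_t$ is a multiple of $Q$ of size $O(\sqrt N)$. Hence
\begin{equation}\label{shift}
\Phi(\theta)=\EE\,e\big(F(n+Z_1+\dots+Z_T)\big)+O(N^{-1/2}).
\end{equation}
The integer $k_iZ_t$ is divisible by $b^{V_t-2\ell}$ and is less than $b^{V_t+\ell}$. Suppose that
\[
\{k_in/b^{V_t+3\ell}\}<1-b^{-2\ell}\qquad\text{for all } i \text{ and } t.
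\]
By Lemma \ref{equi} this fails with negligible probability. When it holds, adding $k_iZ_t$ to $k_in$ changes only digits with positions in $[V_t-2\ell,V_t+3\ell)$. These ranges are disjoint, so
\[
F(n+Z_1+\dots+Z_T)-F(n)=\sum_{t=1}^T\big(F(n+Z_t)-F(n)\big).
\]
Averaging \eqref{shift} over all choices of the $\varepsilon^{(t)}$, we get
\[
|\Phi(\theta)|\le\EE\prod_{t=1}^T|Y_t(n)|+O_A(L^{-A}),\qquad
Y_t(n):=2^{-d-1}\sum_\varepsilon e\big(F(n+\varepsilon\cdot z^{(t)})\big).
\]

If $n\in G_t$, then $\Delta F(n+\varepsilon\cdot z^{(t)})=-\theta_1$ by Lemma \ref{cube}(ii). The left side is a sum of $2^d$ differences of two phases occurring in $Y_t(n)$. Since $|\theta_1|\le\frac12$, one of these differences is at a distance $\delta\ge2^{-d}|\theta_1|$ from the nearest integer. The sum of the two corresponding exponentials has modulus $2\cos\pi\delta$. Therefore, for some constant $c_3\in(0,1)$ and all $n$,
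\[
|Y_t(n)|\le1-c_3\theta_1^2\,\mathbf 1_{G_t}(n).
\]
The class of $n$ modulo $(b-1)b^{V_t-4\ell}$ determines $n\bmod Q$. It also determines which of $G_1,\dots,G_{t-1}$ contain $n$, because $V_{t-1}+C\le V_t-4\ell$. Given this class, $n\in G_t$ with probability at least $c_1$, by Lemma \ref{cube}(i). Conditioning in this way for $t=T,T-1,\dots,1$ gives
\[
\EE\prod_{t=1}^T\big(1-c_3\theta_1^2\,\mathbf 1_{G_t}(n)\big)\le\big(1-c_1c_3\theta_1^2\big)^T,
\]
and the lemma follows.
\end{proof}

The last lemma will show that the same $k$ rarely serves two nearby integers. Write $s_\ell(x):=s(x\bmod b^\ell)$.

\begin{lemma}\label{carry}
Fix $h\ge1$, and let $\kappa(k)$ be the proportion of residues $n\bmod b^\ell$ for which $s_\ell(k(n+h))=s_\ell(kn)$. Then
\[
\sum_{k\in\K}\gamma(k)\kappa(k)=o(1).
\]
\end{lemma}

\begin{proof}
Fix positive integers $w$ and $M$ with $2^w\ge h$. Call $k$ \emph{regular} if $p^{w+1}\nmid k$ for every prime $p\mid b$, and the expansion of $kh$ contains $M$ disjoint blocks of digits $0,1,0$ in positions $\ge w$.

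For each fixed $u>w$, \eqref{riemann} shows that $k\bmod b^u$ is asymptotically uniform for the weights $\gamma(k)$. As $\gcd(h,b^u)\mid b^w$, the digits of $kh$ in positions $w,\dots,u-1$ are then asymptotically independent and uniform. Since $u$ is arbitrary, the irregular $k$ have total weight $O(2^{-w})+o(1)$.

Let $k$ be regular and select $M$ such blocks. They lie below position $\ell$, since $kh\ll L$. Take $n$ uniform modulo $b^\ell$ and put $x=kn\bmod b^\ell$. As $\gcd(k,b^\ell)\mid b^w$, the digits of $x$ in positions $w,\dots,\ell-1$ are independent, uniform, and independent of the lower digits. Call a selected block \emph{active} if the digits of $x$ in its three positions are $0,0,0$ or $0,b-1,0$. The number $J$ of active blocks is binomial with parameters $M$ and $2b^{-3}$.

When $kh$ is added to $x$, no carry enters the middle position of an active block, and no carry leaves its top position. The sum of the digits in these two positions changes by $1$ if the middle digit of $x$ is $0$, and by $2-b$ if it is $b-1$. Condition on the set of active blocks and on all digits of $x$ except their middle ones. Then $s_\ell(x+kh)-s_\ell(x)$ is a constant minus $b-1$ times a binomial variable with parameters $J$ and $\frac12$. It vanishes with probability $O((J+1)^{-1/2})$. Averaging over $J$ gives $\kappa(k)\ll M^{-1/2}$.

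The sum in the lemma is thus $O(2^{-w}+M^{-1/2})+o(1)$, and $w$ and $M$ may be taken arbitrarily large.
\end{proof}

\section{Main results}

We keep the notation of Section 2. Recall that $\A$ consists of the integers $n\le N$ in one class modulo $Q=(b-1)b^\ell$. Let $a$ be their common residue modulo $b-1$.

\begin{theorem}\label{local}
Fix $d\ge1$. Let $k_1,\dots,k_d\in\K$ be distinct, and let $v_1,\dots,v_d$ be integers with $v_i\equiv k_ia\pmod{b-1}$. Then
\[
\PP\big(s(k_in)=v_i\text{ for }1\le i\le d\big)=(b-1)^d\prod_{i=1}^d\gamma(v_i)+O\big(L^{-d/2-1/10}\big),
\]
uniformly in $\A$, the $k_i$ and the $v_i$.
\end{theorem}

\begin{proof}
For $n\in\A$ each of the numbers $S(k_in)-v_i/(b-1)$ is an integer. So the probability equals
\[
\int_{[-1/2,1/2]^d}\Phi(\theta)\,e\Big(-\frac{\theta\cdot v}{b-1}\Big)\,d\theta.
\]
By Lemma \ref{minor}, the part with $|\theta|>\ell^2/\sqrt L$ is negligible. On the remaining ball we use Lemma \ref{major}, at the cost of an error
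\[
O\big((\ell^2/\sqrt L)^dL^{-1/9}\big)=O\big(L^{-d/2-1/10}\big).
\]
The integral of the Gaussian main term can be extended to $\mathbb R^d$ with a negligible error. It then splits into the factors
\[
\int_{\mathbb R}\exp\big(-2\pi^2\rho^2Lt^2\big)\,e\Big(-t\,\frac{v_i-\mu L}{b-1}\Big)\,dt=(b-1)\gamma(v_i). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
Split the integers $n\le N$ with $n\equiv a\pmod{b-1}$ into $b^\ell$ sets $\A$ according to $n\bmod b^\ell$. The sizes of these sets differ by at most $1$. For $k\in\K$ and $0\le h<H$ put
\[
D(k,h):=s_\ell(k(n+h))-s_\ell(kn).
\]
This number is $O(\ell)$ and is the same for all $n\in\A$. Let $\K'$ be the set of $k\in\K$ for which $D(k,0),\dots,D(k,H-1)$ are distinct. It depends on $\A$.

We claim that there is $\eta_N\to0$ such that all but a proportion $o(1)$ of the sets $\A$ satisfy
\begin{equation}\label{typical}
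\sum_{k\in\K\setminus\K'}\gamma(k)\le\eta_N
\qquad\text{and}\qquad
(kn\bmod b^\ell)+kH<b^\ell\quad(k\in\K,\ n\in\A).
\end{equation}
The first condition follows from Markov's inequality and Lemma \ref{carry}, applied to the differences $1,\dots,H-1$. For a given $k$, the second fails for a proportion $kHb^{-\ell}$ of the residues $n \bmod b^\ell$, and this is negligible. This proves the claim. From now on $\A$ satisfies \eqref{typical}, and all estimates are uniform over such $\A$.

By the second condition in \eqref{typical}, $s(k(n+h))=s(kn)+D(k,h)$ for $n\in\A$. In particular $D(k,h)\equiv kh\pmod{b-1}$, and
\begin{equation}\label{event}
s(k(n+h))=k\quad\Longleftrightarrow\quad s(kn)=k-D(k,h).
\end{equation}
The congruence $k-D(k,h)\equiv ka\pmod{b-1}$ holds exactly when $(b-1)/g_h$ divides $k$. If it fails, the event \eqref{event} is empty. Define
\[
\lambda_h(k):=\begin{cases}(b-1)\gamma(k),&\text{if }(b-1)/g_h\text{ divides }k,\\ 0,&\text{otherwise.}\end{cases}
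\]
For $k\in\K$ we have $\gamma(k-D(k,h))=\gamma(k)(1+O(\ell^2/\sqrt L))$. So for distinct $k_1,\dots,k_d\in\K$ and any $h_1,\dots,h_d\in\{0,\dots,H-1\}$, Theorem \ref{local} gives
\begin{equation}\label{joint}
\PP\big(s(k_i(n+h_i))=k_i\text{ for }1\le i\le d\big)=\prod_{i=1}^d\lambda_{h_i}(k_i)+O\big(L^{-d/2-1/10}\big).
\end{equation}
By \eqref{riemann} and \eqref{typical},
\begin{equation}\label{mean}
\sum_{k\in\K'}\lambda_h(k)=g_h+o(1),\qquad \max_k\lambda_h(k)\ll L^{-1/2}.
\end{equation}

Let $X_h(n)$ be the number of $k\in\K'$ with $s(k(n+h))=k$. Fix $d_0,\dots,d_{H-1}\ge0$ with sum $d\ge1$, and let $h_1,\dots,h_d$ list each $h$ exactly $d_h$ times. By \eqref{event} and the definition of $\K'$, no $k$ is counted by two of the $X_h(n)$. Hence $\prod_h(X_h(n))_{d_h}$ is the number of tuples of \emph{distinct} $k_1,\dots,k_d\in\K'$ for which the event in \eqref{joint} occurs.

Sum \eqref{joint} over these tuples. The error terms add up to $O(\ell^dL^{-1/10})=o(1)$. By \eqref{mean}, allowing repeated $k_i$ changes the sum of the main terms by $O(L^{-1/2})$. Therefore
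\[
\EE\prod_h(X_h)_{d_h}=\prod_hg_h^{\,d_h}+o(1).
\]
By Lemma \ref{moments}, the vector $(X_0,\dots,X_{H-1})$ converges to a vector of independent Poisson variables with means $g_h$. The convergence is uniform in $\A$, since it holds along every sequence of sets satisfying \eqref{typical}.

It remains to compare $X_h(n)$ with $r(n+h)$. By \eqref{typical} and the case $d=1$ of \eqref{joint}, the probability that $s(k(n+h))=k$ for some $k\in\K\setminus\K'$ and some $h$ is $O(\eta_N+\ell L^{-1/10})=o(1)$. By Lemma \ref{tail}, solutions with $k\notin\K$ occur for only $o(N)$ integers $n$ in total. For all remaining $n$, Lemma \ref{reduction} gives $r(n+h)=X_h(n)$ for every $h$. Summing over the sets $\A$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Take $H=1$ and $j_0=0$ in Theorem \ref{poisson}. In the class of $a$ modulo $b-1$, the proportion of inconsummate numbers tends to $e^{-g}$, where $g=\gcd(a-1,b-1)$. Each divisor $g$ of $b-1$ occurs for $\varphi((b-1)/g)$ classes, and the formula follows by averaging over $a$.
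\end{proof}

\end{document}
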